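\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Kernel Estimates and a Product Formula\\
for the Smooth Analogue of the Dunkl Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Aoyama's generalized Fourier transform $\F_b$ on $L^2(\R^N,|x|^{2b}dx)$, a Dunkl-type transform attached to the group $O(N)$. For every $b>-N/2$ we give a one-dimensional integral formula for its kernel $B_b(x,y)$, the optimal bound $|B_b(x,y)|\le C(1+|x||y|)^{-b}$, and asymptotics that are uniform in the angle. We determine the intertwining operator, which is positive exactly when $b\ge0$. We then prove that $B_b$ satisfies a product formula with measures of uniformly bounded total variation if and only if $b\ge0$. For $b>0$ these measures have densities, which we estimate pointwise. It follows that the Dunkl-type translations are uniformly bounded on every $L^p(\R^N,|x|^{2b}dx)$, $1\le p\le\infty$, when $b\ge0$, and are bounded on none of these spaces when $b<0$. The corresponding problem for general finite reflection groups is open.
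\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Generalized Fourier transforms and Dunkl theory}

Let $N\ge1$ and $b>-N/2$, and write $d\omega_b=|x|^{2b}dx$ and $L^p_b=L^p(\R^N,\omega_b)$. Using the $\widetilde{SL}(2,\R)$-method of Ben Sa\"id--Kobayashi--{\O}rsted \cite{BKO}, Aoyama \cite{A} constructed a unitary operator $\F_b$ on $L^2_b$ that diagonalizes the commuting operators
\[
D_{b,n}f(x)=\frac{\partial f}{\partial x_n}(x)+\frac{b}{|S^{N-1}|}\int_{S^{N-1}}\xi_n\,
\frac{f(x)-f(x-2\ip{x}{\xi}\xi)}{\ip{\xi}{x}}\,d\xi .
\]
These are Dunkl operators \cite{D1} in which the sum over roots has become an integral. On polynomials, such operators also occur in the theory of continuous Cherednik algebras of Etingof--Gan--Ginzburg \cite[\S3.3.2, \S5.1]{EGG}.

The kernel theorem of \cite{A} expresses the kernel $B_b(x,y)$ of $\F_b$ as a Bessel--Gegenbauer series, which is summed there to a beta-type integral when $b>0$. The resulting estimates are $|B_b|\le1$ for $b\ge0$, and polynomial growth of unspecified degree for $b<0$.

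For a finite reflection group, analysis beyond $L^2$ depends on three further matters.
The first is Dunkl's intertwining operator \cite{D2}, whose positivity was proved by R\"osler \cite{R2}.
The second is the decay of the kernel; see \cite{RdJ} and, for a fixed regular spectral parameter, the recent work of Langen \cite{L}.
The third is a product formula for the kernel with measures of uniformly bounded variation, which makes the generalized translations bounded on $L^p$. R\"osler \cite{R1} found such a formula in rank one (see also \cite{AAS}), and hence for $\mathbb Z_2^N$. For other groups, translations are known to be bounded on radial functions \cite{R3,TX}, but their boundedness on all of $L^p$, $p\ne2$, is an open problem; see for instance \cite{HM}.

\subsection{Main results}

We settle all three matters for $O(N)$, in every dimension and for every $b>-N/2$. Write $\cos(x,y)=\ip xy/(|x||y|)$.

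\medskip\noindent\textbf{The kernel.}
We obtain a single contour formula for $B_b$, valid in the whole range of $b$ (Theorem~\ref{contour}). It yields
\[
|B_b(x,y)|\le C\,(1+|x||y|)^{-b}
\]
(Theorem~\ref{bound}). This order is attained in every direction: as $|x||y|\to\infty$, uniformly in the angle,
\begin{equation}\label{asy}
B_b(x,y)=\frac{2^b\,\Gamma(b+N/2)}{\Gamma(N/2)}\,\frac{e^{-i\ip xy}}{(|x||y|)^{b}}
\Bigl(e^{ib\arcsin\cos(x,y)}+O\bigl((|x||y|)^{-1/2}\bigr)\Bigr)
\end{equation}
(Theorem~\ref{asymp}). In particular, $B_b$ is bounded if and only if $b\ge0$. For $b>0$ we also obtain matching upper and lower bounds for the heat kernel (Proposition~\ref{heat}).

\medskip\noindent\textbf{The intertwining operator.}
There is an explicit operator $V_b$ with $D_{b,n}V_b=V_b\,\partial_n$. It is positive if and only if $b\ge0$. For $b>0$,
\[
V_bf(x)=\frac{2}{|S^{N-1}|\,B(b,N/2)}\int_{|v|<|x|}\Bigl(1-\frac{|v|^2}{|x|^2}\Bigr)^{b}\frac{f(v)}{|x-v|^N}\,dv
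\]
(Theorem~\ref{inter}).

\medskip\noindent\textbf{The product formula.}
This is our principal result (Theorem~\ref{product}). For $b>0$ there is a real function $K_b(x,y,z)$, symmetric in its three arguments and vanishing unless $|x|,|y|,|z|$ satisfy the triangle inequalities, such that for $x,y\neq0$
\[
B_b(x,\xi)B_b(y,\xi)=\int_{\R^N}B_b(z,\xi)\,K_b(x,y,-z)\,d\omega_b(z),
\]
\[
|K_b(x,y,z)|\le\frac{C}{(|x||y||z|)^b}\int_0^{\min(|x|,|y|,|z|)}\frac{r^{b-1}\,dr}{(r+|x+y+z|)^N},
\qquad
\sup_{x,y}\|K_b(x,y,\cdot)\|_{L^1_b}<\infty .
\]
For $0<b<N$, the singularity $|x+y+z|^{b-N}$ allowed by this bound does occur. The function $K_b$ takes both signs, and no product formula exists for $b<0$ (Proposition~\ref{sharp}).

\medskip\noindent\textbf{Translations.}
The operators $\tau_y=\F_b^{-1}B_b(-y,\cdot)\F_b$ are uniformly bounded on $L^p_b$ for all $1\le p\le\infty$ if $b\ge0$, and Young's inequality holds. If $b<0$ and $y\neq0$, then $\tau_y$ is bounded on no $L^p_b$ (Theorem~\ref{transl}). The one-parameter groups $e^{aD_{b,n}}$ of \cite[\S3.4]{A} behave differently: for $a,b\ne0$ they are bounded on $L^p_b$ only when $p=2$ (Proposition~\ref{group}).

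\medskip
The table compares these results with those of \cite{A}.
\begin{center}
\begin{tabular}{l|l|l}
 & In \cite{A} & In this paper\\ \hline
Integral formula for $B_b$ & $b>0$ & $b>-N/2$\\
Size of $B_b$, $b\ge0$ & at most $1$ & exact order $(1+|x||y|)^{-b}$\\
Size of $B_b$, $b<0$ & some polynomial & exact order $(1+|x||y|)^{-b}$\\
Heat kernel, $b>0$ & positivity, upper bound & two-sided bound\\
Positive intertwining operator & --- & if and only if $b\ge0$\\
Product formula, $L^p_b$ bounds for $\tau_y$ & --- & if and only if $b\ge0$
\end{tabular}
\end{center}

For $N=1$, $\F_b$ is the rank-one Dunkl transform, and the asymptotics, the intertwining operator and the product formula are known \cite{D2,R1}. The new cases are $N\ge2$. We do not find a closed form for $K_b$ or the best constant in its $L^1_b$ bound, and we do not solve the problem for finite groups.

Summing a Bessel--Gegenbauer series by a Laplace transform and the Poisson kernel is an idea of Constales--De Bie--Lian \cite{CDL}. The use of the transpose of $V_b$ to control supports follows Trim\`eche \cite{T}. For $0<b<1$, the kernel of $V_b$ is, up to normalization, the Martin kernel of a ball for $(-\Delta)^b$; see \cite{Bo}. The main new step is a pointwise estimate for the Littlewood--Paley pieces of this kernel (Lemma~\ref{key}), which takes the place of an explicit product formula.

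\section{The kernel of $\F_b$}

In this section we determine the size of $B_b$ and, for $b>0$, write it as the Euclidean Fourier transform of a probability measure.

\subsection{Notation and known facts}

We write $\widehat\mu(\xi)=\int e^{-i\ip v\xi}d\mu(v)$, and $*$ denotes Euclidean convolution. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $b$, $N$ (or $\nu$) and fixed auxiliary functions. Let $\mathcal H^m$ be the space of homogeneous harmonic polynomials of degree $m$, and let $\mathcal S$ be the Schwartz space.

For $\nu>-1$, the normalized Gegenbauer polynomials are given by
\begin{equation}\label{gen}
\sum_{m\ge0}\widetilde C^{(\nu)}_m(t)\,r^m=\frac{1-r^2}{(1-2tr+r^2)^{\nu+1}}\qquad(|r|<1,\ -1\le t\le1).
\end{equation}
For $b>-\nu-1$ and $w\in\mathbb C$, the function of \cite[Definition 2.6.1]{A} is
\begin{equation}\label{series}
\I_{b,\nu}(w,t)=\sum_{m,k\ge0}\frac{(w/2)^{m+2k}}{k!\,(b+\nu+1)_{m+k}}\,\widetilde C^{(\nu)}_m(t),
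\qquad \I_{0,\nu}(w,t)=e^{wt}.
\end{equation}
Whenever $N$ is present, $\nu=(N-2)/2$. We use the following results of \cite{A}.

\begin{itemize}
\item[(F1)] (Proposition 2.3.1, Theorems 2.4.3 and 3.2.1.) The unitary operator $\F_b$ commutes with $O(N)$ and preserves $\mathcal S$. Moreover $\F_b^{-1}f(x)=\F_bf(-x)$ and $\F_bD_{b,n}\F_b^{-1}=ix_n$.

\item[(F2)] (Theorem 2.7.1.) Let $c_b=\Gamma(N/2)/(2^{b+N/2}\pi^{N/2}\Gamma(b+N/2))$ and $H_b=\sum_nD_{b,n}^2$. With respect to $\omega_b$, the operators $\F_b$ and $e^{tH_b/2}$ have kernels $c_bB_b$ and $c_bh_b$, where
\begin{align*}
B_b(x,y)&=\I_{b,\nu}\bigl(-i|x||y|,\cos(x,y)\bigr),\\
h_b(x,y;t)&=t^{-b-N/2}e^{-(|x|^2+|y|^2)/2t}\,\I_{b,\nu}\bigl(|x||y|/t,\cos(x,y)\bigr).
\end{align*}

\item[(F3)] (Proposition 2.6.3.) For $b>0$, with $\mathcal I_b(u)=\Gamma(b+1)(u/2)^{-b}I_b(u)$,
\[
\I_{b,\nu}(w,t)=\frac1{B(b,\nu+1)}\int_0^1u^{b-1}(1-u)^\nu\,\mathcal I_b(uw)\,e^{(1-u)wt}\,du .
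\]

\item[(F4)] (Proof of Theorem 3.3.1.) For $p\in\mathcal H^m$, the function $(D_{b,n}-\partial_n)\bigl(f(|x|^2)p\bigr)$ equals $\frac b{m+\nu}f(|x|^2)\,\partial_np$ if $m\ge1$, and $0$ if $m=0$.
\end{itemize}

The kernel $B_b$ is symmetric. It satisfies $B_b(\lambda x,y)=B_b(x,\lambda y)$ for real $\lambda$, and $\overline{B_b(x,y)}=B_b(-x,y)$.

\subsection{A contour formula and the optimal bound}

In this subsection $\nu>-1$ and $b>-\nu-1$ are arbitrary. All powers are principal. For $\re s>|\re w|$ put $\rho=\sqrt{s-w}\,\sqrt{s+w}$. The two square roots have arguments in $(-\pi/4,\pi/4)$, and $s+\rho=\frac12(\sqrt{s-w}+\sqrt{s+w})^2$. Hence $\re(s+\rho)>0$, and $|s+\rho|$ lies between $\frac12(|s-w|+|s+w|)$ and $|s-w|+|s+w|$. Thus
\begin{equation}\label{size}
\max(|s|,|w|)\le|s+\rho|\le2(|s|+|w|).
\end{equation}

\begin{thm}[Contour formula]\label{contour}
For $w\in\mathbb C$, $t\in[-1,1]$ and $c>|\re w|$,
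\begin{equation}\label{cf}
\I_{b,\nu}(w,t)=\frac{2^b\,\Gamma(b+\nu+1)}{2\pi i}\int_{\re s=c}
\frac{e^s}{(s+\rho)^b(s-wt)^{\nu+1}}\Bigl(\frac b\rho+\frac{\nu+1}{s-wt}\Bigr)ds,
\end{equation}
and the integral converges absolutely.
\end{thm}

\begin{proof}
Put $a=b+\nu+1>0$ and $F(u)=u^{a-1}\I_{b,\nu}(uw,t)/\Gamma(a)$. For $\mu>-1$ and real $s>|w|$, the classical Laplace transform of $I_\mu$ reads
\[
\int_0^\infty e^{-su}\sum_{k\ge0}\frac{(w/2)^{2k}u^{\mu+2k}}{k!\,\Gamma(\mu+k+1)}\,du=\frac1\rho\Bigl(\frac2{s+\rho}\Bigr)^\mu .
\]
Apply this with $\mu=a-1+m$ to the $m$-th term of \eqref{series}. Replacing $w$ and $\widetilde C^{(\nu)}_m(t)$ by their moduli gives a convergent series, so we may integrate term by term. With $r=w/(s+\rho)$ we have
\[
1-r^2=\frac{2\rho}{s+\rho},\qquad 1-2tr+r^2=\frac{2(s-wt)}{s+\rho}.
\]
By \eqref{gen}, the Laplace transform of $F$ for large real $s$ is therefore
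\[
G(s)=\frac1\rho\Bigl(\frac2{s+\rho}\Bigr)^{a-1}\sum_m\widetilde C_m^{(\nu)}(t)\,r^m
=\frac{2^b}{(s+\rho)^b(s-wt)^{\nu+1}} .
\]
The continuous function $uF(u)$ has Laplace transform $-G'=G\cdot\bigl(b/\rho+(\nu+1)/(s-wt)\bigr)$. This is holomorphic for $\re s>|\re w|$, and is $O(|s|^{-a-1})$ at infinity in $\re s\ge c$. Laplace inversion at $u=1$ gives \eqref{cf} for $c>|w|$, and Cauchy's theorem gives it for all $c>|\re w|$.
\end{proof}

The next theorem strengthens \cite[Proposition 2.6.6]{A}, where the exponent is nonnegative and unspecified.

\begin{thm}[Optimal bound]\label{bound}
For all $w\in\mathbb C$ and $t\in[-1,1]$,
\[
|\I_{b,\nu}(w,t)|\lesssim(1+|w|)^{-b}e^{|\re w|}.
\]
In particular $|B_b(x,y)|\lesssim(1+|x||y|)^{-b}$ for every $b>-N/2$.
\end{thm}

\begin{proof}
Take $c=1+|\re w|$ in \eqref{cf}. Put $Q=1+|w|$, $b_-=\max(-b,0)$ and
\[
d(s)=\min(|s-w|,|s+w|,|s-wt|).
\]
On the contour, $d\ge1$, $|\rho|\ge d$ and $1\le|s|\le|w|+d$. By \eqref{size}, $Q/2\le|s+\rho|\le4Qd$. So the integrand is $O\bigl(e^{|\re w|}Q^{-b}d^{\,b_--\nu-2}\bigr)$. Each of the three points $\pm w,wt$ has distance at least $1$ from the contour. Hence
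\begin{equation}\label{dint}
\int_{\re s=c}d(s)^{-\alpha}|ds|\le3\int_\R(1+u^2)^{-\alpha/2}du<\infty\qquad(\alpha>1).
\end{equation}
Since $\nu+2-b_->1$, the theorem follows.
\end{proof}

\subsection{Asymptotics and the heat kernel}

We now show that the exponent in Theorem~\ref{bound} is exact for $B_b$, and then treat real arguments.

\begin{thm}[Uniform asymptotics]\label{asymp}
For every $b>-N/2$, formula \eqref{asy} holds uniformly for $|x||y|\ge1$.
\end{thm}

The main term comes from the singularity $s=wt$ in \eqref{cf}. The error estimates are given in Appendix~\ref{app1}.

\begin{prp}[Two-sided bound]\label{heat}
Let $b>0$. For $w\ge0$ and $t\in[-1,1]$,
\[
\I_{b,\nu}(w,t)\asymp(1+w)^{-b}\Bigl(e^{wt}+\frac{e^w}{(1+w)^{1/2}(1+w-wt)^{\nu+1}}\Bigr).
\]
Consequently, for every time $t>0$,
\[
h_b(x,y;t)\asymp\frac1{t^{N/2}(t+|x||y|)^b}
\biggl(e^{-\frac{|x-y|^2}{2t}}+\frac{t^{(N+1)/2}\,e^{-\frac{(|x|-|y|)^2}{2t}}}{(t+|x||y|)^{1/2}\,(t+|x||y|-\ip xy)^{N/2}}\biggr).
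\]
\end{prp}

\begin{proof}
Put $Q=1+w$ and $q=w(1-t)$. Since $\mathcal I_b(u)\asymp e^u(1+u)^{-b-1/2}$ for $u\ge0$, (F3) gives
\[
e^{-w}\I_{b,\nu}(w,t)\asymp\int_0^1u^{b-1}(1-u)^\nu(1+uw)^{-b-1/2}e^{-(1-u)q}\,du .
\]
The part over $[\frac12,1]$ is $\asymp Q^{-b-1/2}(1+q)^{-\nu-1}$. Next,
$\int_0^{1/2}u^{b-1}(1+uw)^{-b-1/2}du\asymp Q^{-b}$.
So the part over $[0,\frac12]$ is $\gtrsim Q^{-b}e^{-q}$, and the part over $[0,u_0]$, where $u_0=1/(2+2q)$, is $\lesssim Q^{-b}e^{-q}$. On $[u_0,\frac12]$ we use $1+uw\ge uQ$ and obtain the upper bound
\[
CQ^{-b-1/2}e^{-q/2}\int_{u_0}^\infty u^{-3/2}du\lesssim Q^{-b-1/2}(1+q)^{-\nu-1}.
\]
This proves the first claim. The second follows from (F2).
\end{proof}

Since $|x-y|^2=(|x|-|y|)^2+2(|x||y|-\ip xy)$, we have in particular
\begin{equation}\label{heatup}
0<h_b(x,y;1)\lesssim(|x||y|)^{-b}(1+|x-y|)^{-N}\qquad(b>0).
\end{equation}

\subsection{The intertwining operator}

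In this subsection we relate $D_{b,n}$ to $\partial_n$. Recall that the polynomials are spanned by the products $|x|^{2k}p(x)$ with $p\in\mathcal H^m$.

\begin{dfn}[The operator $V_b$ and the measures $\mu_x$]
For $b>-N/2$, define $V_b$ on polynomials by
\[
V_b\bigl(|x|^{2k}p\bigr)=\alpha_{k+m}\,|x|^{2k}p,\qquad\alpha_j=\frac{(N/2)_j}{(b+N/2)_j}\qquad(p\in\mathcal H^m).
\]
For $b>0$ and $x\ne0$, put $\kappa_b=2/(|S^{N-1}|B(b,N/2))$ and
\[
k_x(v)=\frac{(|x|^2-|v|^2)_+^b}{|x-v|^N},\qquad d\mu_x(v)=\kappa_b\,|x|^{-2b}k_x(v)\,dv .
\]
\end{dfn}

\begin{thm}[Intertwining and positivity]\label{inter}
\begin{enumerate}
\item For every $b>-N/2$, $V_b$ is bijective, $V_b1=1$ and $D_{b,n}V_b=V_b\partial_n$.
\item For $b>0$, $\mu_x$ is a probability measure, $V_bf(x)=\int f\,d\mu_x$, and
\begin{equation}\label{ft}
B_b(x,\xi)=\widehat{\mu_x}(\xi).
\end{equation}
\item $V_b$ preserves nonnegativity if and only if $b\ge0$.
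\end{enumerate}
\end{thm}

\begin{proof}
1. All $\alpha_j$ are positive. Put $p^+=x_np-\frac{|x|^2}{2(m+\nu)}\partial_np\in\mathcal H^{m+1}$, where terms containing $\partial_np$ are omitted if $m=0$. By (F4),
\[
D_{b,n}\bigl(|x|^{2k}p\bigr)=2k\,|x|^{2k-2}p^++\frac{m+\nu+k+b}{m+\nu}\,|x|^{2k}\partial_np .
\]
The case $b=0$ of this formula gives $\partial_n(|x|^{2k}p)$. On the two terms $V_b$ acts by $\alpha_{k+m}$ and $\alpha_{k+m-1}$. The claim is thus the identity $\alpha_{k+m}(m+\nu+k+b)=\alpha_{k+m-1}(m+\nu+k)$.

2. Write $v=|x|r\eta$ and $x=|x|x'$ with $\eta,x'\in S^{N-1}$. Then
\[
d\mu_x=\kappa_b\,(1-r^2)^{b-1}\,\frac{1-r^2}{|rx'-\eta|^N}\,r^{N-1}dr\,d\eta\qquad(0<r<1).
\]
By the Poisson formula,
\[
\int|v|^{2k}p(v)\,d\mu_x(v)=\frac{2\,|x|^{2k}p(x)}{B(b,N/2)}\int_0^1(1-r^2)^{b-1}r^{2k+2m+N-1}dr=\alpha_{k+m}|x|^{2k}p(x).
\]
Now expand $e^{-i\ip v\xi}$ by the case $b=0$ of \eqref{series}. The series converges locally uniformly, and its $(m,k)$ term is $|v|^{2k}$ times an element of $\mathcal H^m$. Integration against $\mu_x$ multiplies that term by $\alpha_{k+m}$, which gives \eqref{ft}.

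3. We have $V_0=\mathrm{id}$, and the case $b>0$ follows from item 2. If $b<0$, then $\alpha_1>1$. The polynomial $f(v)=|v-\alpha_1x|^2$ is nonnegative, but $V_bf(x)=\alpha_1(1-\alpha_1)|x|^2<0$ for $x\neq0$.
\end{proof}

\section{The product formula and generalized translations}

In this section we construct $K_b$ as the limit of regularized integrals of three kernels $B_b$. We assume $b>0$ in Subsections~\ref{s31}--\ref{s33}.

\subsection{A support lemma}\label{s31}

We first compare the supports of two functions whose Euclidean and generalized transforms coincide.

\begin{lmm}[Preservation of supports]\label{supp}
If $h\in C_c^\infty(\R^N)$ vanishes for $|v|\ge R$, then $\F_b^{-1}\widehat h$ vanishes for $|x|\ge R$.
\end{lmm}

\begin{proof}
Both transforms commute with the projections onto $O(N)$-types. So we may assume that $h(v)=h_0(|v|^2)p(v)$, where $p\in\mathcal H^m$ and $h_0$ belongs to the space $X$ of smooth functions on $[0,\infty)$ that vanish on $[R^2,\infty)$. The Weyl integral
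\[
W^bf_0(u)=\frac1{\Gamma(b)}\int_0^\infty r^{b-1}f_0(u+r)\,dr
\]
is a bijection of $X$, with inverse $(-d/du)^nW^{n-b}$ for any integer $n>b$. Choose $f_0\in X$ with $W^bf_0=h_0$, and put $f(x)=f_0(|x|^2)p(x)$.

By \eqref{ft} and Fubini's theorem, $\F_bf=c_b\kappa_b\,\widehat g$, where $g(v)=\int k_x(v)f(x)\,dx$. The Poisson formula on each sphere $|x|=r>|v|$ gives
\[
g(v)=|S^{N-1}|\,p(v)\int_{|v|}^\infty(r^2-|v|^2)^{b-1}f_0(r^2)\,r\,dr=\tfrac12|S^{N-1}|\,\Gamma(b)\,h(v).
\]
Hence $\F_b^{-1}\widehat h$ is a constant multiple of $f$.
\end{proof}

\subsection{Frequency pieces of $\mu_x$}

In this subsection we estimate $\mu_x$ at a single frequency scale. For $\lambda>0$ put $\psi_\lambda(v)=\lambda^N\psi(\lambda v)$ and
\[
\Theta^\lambda_x(v)=\frac{\lambda^N}{(1+\lambda|x-v|)^N\,\bigl(1+\lambda\bigl||x|-|v|\bigr|\bigr)^2}.
\]
Let $\Psi$ be the space of functions $\psi$ such that $\widehat\psi$ is smooth and supported in $\{\frac14\le|\xi|\le4\}$.

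\begin{lmm}[The key estimate]\label{key}
For $\psi\in\Psi$, $x\ne0$ and $\lambda>0$,
\[
|\psi_\lambda*\mu_x(v)|\lesssim(\lambda|x|)^{-b}\,\Theta_x^\lambda(v).
\]
The constant is controlled by finitely many Schwartz seminorms of $\psi$.
\end{lmm}

The proof is in Appendix~\ref{app2}. The first factor in the denominator of $\Theta^\lambda_x$ just fails to give integrability. The second factor, which expresses concentration near the sphere $|v|=|x|$, makes up the difference.

\begin{lmm}[Properties of $\Theta$]\label{theta}
For $r,u>0$ and $z_0\in\R^N$,
\begin{equation}\label{sphere}
\int_{|z|=u}\frac{dS(z)}{(r+|z-z_0|)^N}\lesssim\frac1{r+\bigl|u-|z_0|\bigr|}.
\end{equation}
Moreover $\int\Theta_x^\lambda\,dv\lesssim1$, and for $n=2,3$,
\begin{equation}\label{conv}
\Theta^\lambda_{x_1}*\dots*\Theta^\lambda_{x_n}(0)\lesssim(\lambda^{-1}+|x_1+\dots+x_n|)^{-N}.
\end{equation}
\end{lmm}

\begin{proof}
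Any sphere meets a ball of radius $\varrho$ in a set of area $O(\varrho^{N-1})$. On the sphere $|z|=u$ we have $|z-z_0|\ge|u-|z_0||$. Summing over the radii $\varrho=2^j(r+|u-|z_0||)$, $j\ge0$, gives \eqref{sphere}.

By \eqref{sphere} with $r=1/\lambda$, we get $\int\Theta^\lambda_x\,dv\lesssim\int_0^\infty\lambda(1+\lambda|u-|x||)^{-2}du\le2$.

Finally, if $v_1+\dots+v_n=0$, then $|x_i-v_i|\ge|x_1+\dots+x_n|/n$ for some $i$. On the set where this holds, bound the $i$-th factor by $C(\lambda^{-1}+|x_1+\dots+x_n|)^{-N}$ and integrate the others.
\end{proof}

We shall combine these lemmas as follows. Let $\phi$ be smooth and supported in $\{\frac12\le|\xi|\le2\}$. Choose $\psi\in\Psi$ with $\widehat\psi=1$ on this annulus, and define $\psi'\in\Psi$ by $\widehat{\psi'}=|\xi|^{2b}\phi$. For finite measures $\sigma_1,\dots,\sigma_n$, Euclidean Fourier inversion gives
\begin{equation}\label{piece}
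\int\phi(\xi/\lambda)\,\widehat{\sigma_1}\cdots\widehat{\sigma_n}\,d\omega_b(\xi)
=(2\pi)^N\lambda^{2b}\bigl[(\psi'_\lambda*\sigma_1)*(\psi_\lambda*\sigma_2)*\dots*(\psi_\lambda*\sigma_n)\bigr](0).
\end{equation}

\subsection{The product formula}\label{s33}

Fix an even function $\eta\in C_c^\infty(\{|v|<1\})$ with $\eta\ge0$ and $\int\eta=1$. For $\varepsilon>0$ put
\[
K^\varepsilon(x,y,z)=c_b^2\int_{\R^N}\widehat\eta(\varepsilon\xi)\,B_b(x,\xi)B_b(y,\xi)B_b(z,\xi)\,d\omega_b(\xi).
\]
This function is continuous, real, and symmetric in $x,y,z$.

\begin{prp}[Estimate for $K^\varepsilon$]\label{Keps}
Let $x,y,z\ne0$ and $\ell=|x+y+z|$. For $0<\varepsilon\le|y|$,
\[
|K^\varepsilon(x,y,z)|\lesssim\frac1{(|x||y||z|)^b}\int_0^{|y|}\frac{r^{b-1}\,dr}{(r+\ell)^N}.
\]
If $\ell\ne0$, then $K^\varepsilon(x,y,z)$ converges as $\varepsilon\to0$.
\end{prp}

\begin{proof}
Under a simultaneous dilation of $x,y,z,\varepsilon$, both sides are homogeneous of degree $-N-2b$. So we may assume $|y|=1$. Let $\gamma$ be the Gaussian measure with $\widehat\gamma=e^{-|\xi|^2/2}$, and put
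\[
\sigma=\mu_y*\eta_{1/\varepsilon}-\gamma .
\]
Subtracting $\gamma$ avoids a logarithmic loss at low frequencies. By (F1), (F2) and \eqref{ft},
\begin{equation}\label{split}
K^\varepsilon(x,y,z)=c_b\,h_b(-x,z;1)+c_b^2\int\widehat{\mu_x}\,\widehat{\mu_z}\,\widehat\sigma\,d\omega_b .
\end{equation}
Since $1+\ell\le2(1+|x+z|)$, the first term is $O\bigl((|x||z|)^{-b}(1+\ell)^{-N}\bigr)$ by \eqref{heatup}.

\emph{Step 1.} We claim that for fixed $\psi\in\Psi$, uniformly in $\varepsilon\le1$ and $|y|=1$,
\begin{equation}\label{sig}
|\psi_\lambda*\sigma(v)|\lesssim\min(\lambda,\lambda^{-b})\,\Theta^\lambda_y(v).
\end{equation}
We use the lower bound $\Theta_y^\lambda(v)\ge\lambda^N(1+\lambda|y-v|)^{-N-2}$.

Let $\lambda\le1$. The measure $\sigma$ has total mass $0$, and $\int(1+|v'|)^{N+3}d|\sigma|(v')\lesssim1$. By the mean value theorem,
\[
|\psi_\lambda*\sigma(v)|=\lambda^N\Bigl|\int\bigl(\psi(\lambda v-\lambda v')-\psi(\lambda v)\bigr)d\sigma(v')\Bigr|
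\lesssim\frac{\lambda^{N+1}}{(1+\lambda|v|)^{N+2}}\lesssim\lambda\,\Theta^\lambda_y(v).
\]

Let $\lambda\ge1$. We have $\psi_\lambda*\eta_{1/\varepsilon}=\widetilde\psi_\lambda$, where $\widetilde\psi\in\Psi$ has Fourier transform $\widehat\psi(\xi)\widehat\eta(\varepsilon\lambda\xi)$. As $\widehat\eta$ is a Schwartz function and $|\xi|\asymp1$, the seminorms of $\widetilde\psi$ are bounded independently of $\varepsilon\lambda$. Lemma~\ref{key} therefore bounds the contribution of $\mu_y*\eta_{1/\varepsilon}$ as required. Every derivative of $\widehat\psi(\xi/\lambda)e^{-|\xi|^2/2}$ has $L^1$ norm $O(\lambda^{-b-2})$. Hence
\[
|\psi_\lambda*\gamma(v)|\lesssim\lambda^{-b-2}(1+|v|)^{-N-2}\lesssim\lambda^{-b}\Theta_y^\lambda(v).
\]
This proves \eqref{sig}.

\emph{Step 2.} Choose $\phi$ as in \eqref{piece} with $\sum_{\lambda\in2^{\mathbb Z}}\phi(\xi/\lambda)=1$ for $\xi\ne0$. Insert this partition in the absolutely convergent integral in \eqref{split}. By \eqref{piece}, Lemma~\ref{key}, \eqref{sig} and \eqref{conv}, the term of index $\lambda$ is at most a constant times
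\[
\lambda^{2b}(\lambda|x|)^{-b}(\lambda|z|)^{-b}\,\frac{\min(\lambda,\lambda^{-b})}{(\lambda^{-1}+\ell)^N}
=\frac1{(|x||z|)^b}\,\frac{\min(\lambda,\lambda^{-b})}{(\lambda^{-1}+\ell)^N}.
\]
Summing over $\lambda\le1$ and $\lambda>1$ separately,
\[
\sum_{\lambda\in2^{\mathbb Z}}\frac{\min(\lambda,\lambda^{-b})}{(\lambda^{-1}+\ell)^N}
\lesssim\frac1{(1+\ell)^N}+\int_0^1\frac{r^{b-1}dr}{(r+\ell)^N}
\lesssim\int_0^1\frac{r^{b-1}dr}{(r+\ell)^N}.
\]
The last inequality also absorbs the first term of \eqref{split}, so the estimate is proved. Each dyadic term converges as $\varepsilon\to0$. If $\ell\ne0$, the majorant is summable and independent of $\varepsilon$, so $K^\varepsilon$ converges.
\end{proof}

For $x,y,z\neq0$ with $x+y+z\ne0$, we define $K_b(x,y,z)=\lim_{\varepsilon\to0}K^\varepsilon(x,y,z)$.

\begin{thm}[Product formula]\label{product}
Let $b>0$. The function $K_b$ is real and symmetric, and it has the following properties.
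\begin{enumerate}
\item $K_b(x,y,z)=0$ unless $\bigl||x|-|y|\bigr|\le|z|\le|x|+|y|$.
\item $\displaystyle|K_b(x,y,z)|\lesssim\frac1{(|x||y||z|)^b}\int_0^{\min(|x|,|y|,|z|)}\frac{r^{b-1}\,dr}{(r+|x+y+z|)^N}$.
\item $\displaystyle\sup_{x,y\ne0}\int|K_b(x,y,z)|\,d\omega_b(z)<\infty$.
\item For $x,y\ne0$ and $\xi\in\R^N$,
\[
B_b(x,\xi)B_b(y,\xi)=\int_{\R^N}B_b(z,\xi)\,K_b(x,y,-z)\,d\omega_b(z).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $h=\mu_x*\mu_y*\eta_{1/\varepsilon}$. This function is smooth and vanishes for $|v|\ge|x|+|y|+\varepsilon$. By (F1), (F2) and \eqref{ft},
\begin{equation}\label{inv}
K^\varepsilon(x,y,-z)=c_b\,(\F_b^{-1}\widehat h)(z).
\end{equation}
Lemma~\ref{supp} shows that $K^\varepsilon(x,y,z)=0$ if $|z|\ge|x|+|y|+\varepsilon$. The same holds after any permutation of $x,y,z$, which proves item 1. Item 2 follows from Proposition~\ref{Keps}, since by symmetry we may take $y$ to be the shortest of the three vectors.

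For items 3 and 4 we may assume $|y|\le|x|$. For $\varepsilon\le|y|$, the function $K^\varepsilon(x,y,\cdot)$ is supported in the shell $\Sigma=\{z:||z|-|x||\le2|y|\}$. By Proposition~\ref{Keps}, it is dominated by a constant times
\[
M(z)=\frac{\mathbf 1_\Sigma(z)}{(|x||y||z|)^b}\int_0^{|y|}\frac{r^{b-1}\,dr}{(r+|x+y+z|)^N}.
\]
On $\Sigma$ we have $|z|\le3|x|$ and $\bigl||z|-|x+y|\bigr|\le3|y|$. By polar coordinates and \eqref{sphere},
\begin{align*}
\int M\,d\omega_b
&\lesssim|y|^{-b}\int_0^{|y|}r^{b-1}\int_{-3|y|}^{3|y|}\frac{du}{r+|u|}\,dr\\
&=2\int_0^1r^{b-1}\log(1+3/r)\,dr .
\end{align*}
The last integral is finite and independent of $x,y$. This proves item 3.

Finally, applying $\F_b$ to \eqref{inv} gives
\[
\widehat\eta(\varepsilon\xi)B_b(x,\xi)B_b(y,\xi)=\int B_b(z,\xi)\,K^\varepsilon(x,y,-z)\,d\omega_b(z).
\]
Since $|B_b|\le1$ by \eqref{ft}, dominated convergence with majorant $M(-z)$ gives item 4.
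\end{proof}

\subsection{Sharpness of the product formula}

For $b=0$ the product formula holds with the measure $\delta_{x+y}$. We next show that Theorem~\ref{product} cannot be improved in three respects.

\begin{prp}[Range, sign and singularity]\label{sharp}
Let $x,y\ne0$.
\begin{enumerate}
\item If $b<0$, there is no compactly supported complex measure $\sigma$ such that $B_b(x,\xi)B_b(y,\xi)=\int B_b(z,\xi)\,d\sigma(z)$ for all $\xi$.
\item If $b>0$, then $K_b(x,x,\cdot)$ takes both signs.
\item If $0<b<N$ and $x+y\ne0$, then $\displaystyle\limsup_{z\to-x-y}|x+y+z|^{N-b}|K_b(x,y,z)|>0$.
\end{enumerate}
\end{prp}

\begin{proof}
1. As $\xi\to\infty$, the left side has modulus comparable to $|\xi|^{2|b|}$ by Theorem~\ref{asymp}. The right side is $O(|\xi|^{|b|})$ by Theorem~\ref{bound}.

2. We have $B_b(z,\xi)=1-i\alpha_1\ip z\xi+O(|\xi|^2)$, locally uniformly in $z$. Hence $K_b(x,x,-z)\,d\omega_b(z)$ has total mass $1$ and first moment $2x$. It follows that
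\[
\int\bigl(2|x|^2-\ip xz\bigr)K_b(x,x,-z)\,d\omega_b(z)=0 .
\]
The first factor is positive almost everywhere on the ball $|z|\le2|x|$, which contains the support. So $K_b(x,x,\cdot)$ changes sign.

3. Put $z_0=-x-y$. For $\phi$ as in \eqref{piece}, let
\[
f_\lambda(z)=\int\phi(\xi/\lambda)\,B_b(z,\xi)B_b(z_0,\xi)\,d\omega_b(\xi).
\]
By the product formula and Theorem~\ref{asymp}, as $\lambda\to\infty$,
\begin{align*}
J_\lambda:=\int K_b(x,y,-z)f_\lambda(z)\,d\omega_b(z)
&=\int\phi(\xi/\lambda)\,B_b(x,\xi)B_b(y,\xi)B_b(z_0,\xi)\,d\omega_b(\xi)\\
&=\lambda^{N-b}\Bigl(C\int\phi(\xi)\,|\xi|^{-b}e^{i\vartheta(\xi)}d\xi+o(1)\Bigr).
\end{align*}
Here $C>0$ depends on $x,y$, and $\vartheta$ is real and continuous away from $0$. Choose $\phi\ge0$, not identically zero, with support so small that the last integral is nonzero.

On the other hand, \eqref{piece}, Lemma~\ref{key} and \eqref{conv} give
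\[
|f_\lambda(z)|\lesssim(|z||z_0|)^{-b}(\lambda^{-1}+|z+z_0|)^{-N}.
\]
Write $|z|^b|K_b(x,y,-z)|=g(z+z_0)\,|z+z_0|^{b-N}$. The function $g$ is bounded by item 2 of Theorem~\ref{product}, and
\[
|J_\lambda|\lesssim|z_0|^{-b}\lambda^{N-b}\int g(v/\lambda)\,|v|^{b-N}(1+|v|)^{-N}dv .
\]
If the upper limit in item 3 were zero, then $g(v)\to0$ as $v\to0$. Since $0<b<N$, dominated convergence would give $J_\lambda=o(\lambda^{N-b})$, a contradiction.
\end{proof}

\subsection{Generalized translations}

In this subsection $b>-N/2$. For $f\in\mathcal S$ we put
\[
\tau_yf=\F_b^{-1}\bigl(B_b(-y,\cdot)\,\F_bf\bigr).
\]
This is the usual definition in Dunkl theory \cite{TX}. For $b=0$ it gives $\tau_yf(x)=f(x+y)$.

\begin{thm}[$L^p$ bounds for translations]\label{transl}
\begin{enumerate}
\item If $b\ge0$, there is a constant $C=C(b,N)$ such that $\|\tau_yf\|_{L^p_b}\le C\|f\|_{L^p_b}$ for all $y\in\R^N$, $1\le p\le\infty$ and $f\in\mathcal S$.
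\item If $b<0$ and $y\ne0$, such an estimate holds for no $p\in[1,\infty]$.
\end{enumerate}
\end{thm}

\begin{proof}
1. The cases $b=0$ and $y=0$ are trivial. Otherwise, the product formula and the inversion formula give, for $x\neq0$,
\begin{align}
\tau_yf(x)&=c_b\int B_b(x,-\xi)B_b(y,-\xi)\,\F_bf(\xi)\,d\omega_b(\xi)\notag\\
&=\int K_b(x,y,-z)f(z)\,d\omega_b(z).\label{tau}
\end{align}
By symmetry and item 3 of Theorem~\ref{product}, the integrals of $|K_b|$ in $x$ and in $z$ are both uniformly bounded. Schur's test gives the claim.

2. The adjoint of $\tau_y$ is $\tau_{-y}$, which is conjugate to $\tau_y$ under $x\mapsto-x$. An estimate on $L^p_b$ would thus give one on $L^{p'}_b$, and by interpolation one on $L^2_b$. Then $B_b(-y,\cdot)$ would be bounded, contrary to Theorem~\ref{asymp}.
\end{proof}

For $b>0$, formula \eqref{tau} defines $\tau_y$ on all of $L^p_b$, with the same bound.

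\begin{cor}[Young's inequality]
Let $b>0$ and $f*_bg=\int g(y)\,\tau_{-y}f\,d\omega_b(y)$. If $p,q,r\in[1,\infty]$ and $\frac1p+\frac1q=1+\frac1r$, then
\[
\|f*_bg\|_{L^r_b}\lesssim\|f\|_{L^p_b}\|g\|_{L^q_b}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{product}, the trilinear form with kernel $|K_b(x,-y,-z)|$ is bounded on $L^1_b\times L^1_b\times L^\infty_b$ and on the two permuted products. Multilinear interpolation gives the claim.
\end{proof}

By \eqref{ft}, for $b>0$ the operator $\tau_y$ is the average of the unitary operators $\exp(\sum_nv_nD_{b,n})$ with respect to $d\mu_y(v)$. The following result shows that the averaging is needed.

\begin{prp}[The groups generated by $D_{b,n}$]\label{group}
Let $b\ne0$, $a\in\R\setminus\{0\}$ and $1\le p\le\infty$. Then $e^{aD_{b,n}}$ satisfies an $L^p_b$ estimate on $\mathcal S$ if and only if $p=2$.
\end{prp}

\begin{proof}
By (F1), $e^{aD_{b,n}}=\F_b^{-1}e^{ia\xi_n}\F_b$, which is unitary on $L^2_b$. For the converse, let $u\in C_c^\infty(\R^N\setminus\{0\})$, and put $u^\lambda=|x|^{-b}e^{i\lambda x_n}u$ and $\theta(x)=b\arcsin(x_n/|x|)$. The product of $c_b$ and the constant in \eqref{asy} is $(2\pi)^{-N/2}$. So for each $\zeta$, as $\lambda\to\infty$,
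\[
|\lambda e_n+\zeta|^b\,\F_bu^\lambda(\lambda e_n+\zeta)\longrightarrow\F_0(e^{i\theta}u)(\zeta).
\]
Both sides have norm $\|u\|_{L^2(dx)}$ in $L^2(d\zeta)$, so the convergence also holds in $L^2(d\zeta)$. For two such functions $u,v$ we obtain
\[
e^{-ia\lambda}\bigl(e^{aD_{b,n}}u^\lambda,v^\lambda\bigr)_{L^2_b}\longrightarrow
\int(e^{i\theta}u)(x+ae_n)\,\overline{(e^{i\theta}v)(x)}\,dx .
\]
An $L^p_b$ estimate bounds this limit by $C\,\||x|^\beta u\|_{L^p(dx)}\||x|^{-\beta}v\|_{L^{p'}(dx)}$, where $\beta=b(2/p-1)$. Take $u(x)=v(x-ae_n)$, and let $v$ be a fixed bump function rescaled to concentrate at a point $x_0\notin\{0,-ae_n\}$. This gives $1\le C'\,(|x_0+ae_n|/|x_0|)^\beta$, with $C'$ independent of $x_0$. The ratio takes all positive values, so $\beta=0$.
\end{proof}

\section{Appendix}

\subsection{Proof of Theorem~\ref*{asymp}}\label{app1}

Put $r=|x||y|\ge1$ and $t=\cos(x,y)$. If $N=1$, then $t=\pm1$ and, by \cite[Remark 2.7.2]{A},
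\[
B_b(x,y)=\Gamma(b+\tfrac12)\,(r/2)^{1/2-b}\bigl(J_{b-1/2}(r)-itJ_{b+1/2}(r)\bigr).
\]
In this case \eqref{asy} follows from the classical asymptotics of Bessel functions.

Now let $N\ge2$, so that $\nu\ge0$. In \eqref{cf} take $w=-ir$, $c=1$ and $s=wt+\zeta$. Then
\[
\frac{r^be^{irt}B_b(x,y)}{2^b\,\Gamma(b+\nu+1)}
=\frac1{2\pi i}\int_{\re\zeta=1}e^\zeta Z^{-b}\zeta^{-\nu-1}\Bigl(\frac b\rho+\frac{\nu+1}\zeta\Bigr)d\zeta,
\qquad Z=\frac{s+\rho}r,
\]
where $\rho=\sqrt{\zeta+ir(1-t)}\,\sqrt{\zeta-ir(1+t)}$. Let $Z_0=\sqrt{1-t^2}-it=e^{-i\arcsin t}$. We compare the right side with
\[
\frac{\nu+1}{2\pi i}\int_{\re\zeta=1}e^\zeta Z_0^{-b}\zeta^{-\nu-2}d\zeta=\frac{e^{ib\arcsin t}}{\Gamma(\nu+1)} .
\]

For $|\zeta|>4r$ we have $|\rho|\ge|\zeta|/2$ and, by \eqref{size}, $1\le|Z|\lesssim|\zeta|/r$. Since $b_-<\nu+1$, this range contributes
\[
O\Bigl(\int_{|\zeta|>4r}(|\zeta|/r)^{b_-}|\zeta|^{-\nu-2}|d\zeta|\Bigr)=O(r^{-\nu-1})
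\]
to each of the two integrals.

For $|\zeta|\le4r$, both $Z$ and $Z_0$ lie in $\{z:\re z\ge0,\ 1\le|z|\le12\}$, where $z^{-b}$ is Lipschitz. The inequality $|\sqrt z-\sqrt{z'}|\le|z-z'|^{1/2}$ holds in the closed right half-plane, and it gives $|Z-Z_0|\lesssim(|\zeta|/r)^{1/2}$. Hence replacing $Z$ by $Z_0$ in the term containing $(\nu+1)/\zeta$ costs
\[
O\Bigl(r^{-1/2}\int|\zeta|^{-\nu-3/2}|d\zeta|\Bigr)=O(r^{-1/2}).
\]
Finally, one of $|s\pm w|$ is at least $r$, so $|\rho|\ge(r\,d(s))^{1/2}$. The term containing $b/\rho$ is therefore $O\bigl(r^{-1/2}\int d^{-\nu-3/2}|ds|\bigr)$, which is $O(r^{-1/2})$ by \eqref{dint}. All constants are independent of $t$. \qed

\subsection{Proof of Lemma~\ref*{key}}\label{app2}

The measure $\mu_{\lambda x}$ is the dilate of $\mu_x$ by $\lambda$, so we may assume $\lambda=1$. Put $r=|x|$ and $\delta=|r-|v||$. We must show that
\begin{equation}\label{goal}
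|\psi*k_x(v)|\lesssim r^b\,(1+|x-v|)^{-N}(1+\delta)^{-2}.
\end{equation}

\emph{Step 1: a bound without cancellation.} With $L=2N+b+1$, we claim that
\begin{equation}\label{crude}
\int(1+|v-v'|)^{-L}k_x(v')\,dv'\lesssim r^b\,(1+\delta)^b(1+|x-v|)^{-N}.
\end{equation}
We have
\[
k_x(v')\le(2r)^b\,\frac{(r-|v'|)_+^b}{|x-v'|^N},\qquad
(r-|v'|)_+\le\min\bigl(|x-v'|,\ \delta+|v-v'|\bigr).
\]
On the set $|x-v'|\le1$, we use $k_x(v')\lesssim r^b|x-v'|^{b-N}$, which is integrable there, and $(1+|v-v'|)^{-L}\lesssim(1+|x-v|)^{-N}$. On the set $|x-v'|>1$, we use
\[
k_x(v')\lesssim r^b\,(1+\delta)^b(1+|x-v|)^{-N}(1+|v-v'|)^{N+b}.
\]
This proves \eqref{crude}, and hence \eqref{goal} when $\delta\le1$.

\emph{Step 2: the case $\delta>1$.} Let $\chi(v')=\chi_0((v'-v)/\delta)$. Here $0\le\chi_0\le1$ is a fixed smooth function, equal to $1$ on the ball of radius $\frac14$ and supported in the ball of radius $\frac12$.

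On the support of $1-\chi$ we have $|\psi(v-v')|\lesssim\delta^{-b-2}(1+|v-v'|)^{-L}$. By \eqref{crude}, the function $(1-\chi)k_x$ satisfies \eqref{goal}.

If $|v|>r$, then $\chi k_x=0$. So let $|v|<r$, in which case $\delta\le r$. On the support of $\chi$, the function $q(v')=r^2-|v'|^2$ satisfies
\[
q\asymp r\delta,\qquad|\nabla q|\le2r,\qquad|\nabla^2q|\lesssim1\le r/\delta,
\]
and $|x-v'|\ge|x-v|/2\ge\delta/2$. Thus $\chi k_x$ is smooth, and
\[
\|\partial^\alpha(\chi k_x)\|_\infty\lesssim_\alpha r^b\,\delta^{b-|\alpha|}\,|x-v|^{-N}.
\]
All moments of $\psi$ vanish, because $\widehat\psi=0$ near the origin. For an integer $m\ge b+2$, Taylor's formula at $v$ therefore gives
\[
|\psi*(\chi k_x)(v)|\lesssim\max_{|\alpha|=m}\|\partial^\alpha(\chi k_x)\|_\infty\int|v'|^m|\psi(v')|\,dv'
\lesssim r^b\,\delta^{-2}\,|x-v|^{-N}.
\]
Since $|x-v|\ge\delta>1$, this proves \eqref{goal}. Only finitely many seminorms of $\psi$ were used. \qed

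\end{document}
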